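\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Two-dimensional discrete operators: the least genus of the spectral curve and continuous limits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\sloppy

\begin{abstract}
Leonchik and Mironov assigned a four-point discrete operator to an algebraic curve with marked points and a divisor. We prove a converse. On an $N\times M$ rectangle, a general operator arises, up to gauge, from a smooth curve of genus $g$ if and only if $2g\ge (N-1)(M-1)$. For $g\ge(N+M)^2$ every operator with non-zero coefficients arises. We also prove that every two-dimensional Schr\"odinger operator with smooth coefficients is a locally uniform limit of finite-gap operators, and of the corresponding integrable difference operators.
\end{abstract}

\section{Introduction and main results}

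Dubrovin, Krichever and Novikov \cite{DKN} constructed Schr\"odinger operators
\begin{equation}\label{H}
H=\partial_z\partial_{\bar z}+A\,\partial_{\bar z}+u
\end{equation}
from compact Riemann surfaces with two marked points. They are called finite-gap on one energy level. Krichever \cite{K1} developed a parallel theory for periodic discrete operators
\begin{multline}\label{L}
L\psi(n,m)=\psi(n+1,m+1)+a_{n,m}\psi(n+1,m)\\+b_{n,m}\psi(n,m+1)+v_{n,m}\psi(n,m).
\end{multline}

Leonchik and Mironov \cite{LM} found spectral data for non-periodic operators \eqref{L}. In genus one they recovered the finite-gap operator $H$ in a continuous limit. Leonchik, Mauleshova and Mironov \cite{LMM} extended this limit to finite-gap operators of any genus. Both papers start from a curve. They leave open which discrete operators have such spectral data, and which other Schr\"odinger operators occur as limits.

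Two earlier results are close to these questions. Boutillier and de Tili\`ere \cite{BT} proved that all positive weights on the Aztec diamond are gauge equivalent to Fock's weights \cite{Fo}. Their data contain four families of points, whereas in \cite{LM} two of the families collapse to single points. Approximation of real periodic potentials, with $A=0$, by finite-gap ones goes back to Krichever \cite{K2}.

We obtain three results.
\begin{itemize}
\item On an $N\times M$ rectangle, the gauge classes of the genus $g$ operators of \cite{LM} form a set of dimension exactly
$$\min(4g+N+M-1,\ 2NM-N-M).$$
So a general operator has spectral data of genus $g$ precisely when $2g\ge(N-1)(M-1)$ (Theorem 1).
\item Every operator on the rectangle with non-zero coefficients has, up to gauge, spectral data on a smooth curve of each genus $g\ge(N+M)^2$ (Theorem 2).
\item If the curve is allowed to vary, the continuous limit of \cite{LM,LMM} reaches all operators \eqref{H} with smooth complex coefficients. For entire coefficients, the error of finite-gap approximation decays faster than any exponential in $\sqrt g$ (Theorem 3).
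\end{itemize}
All curves are complex, and we impose no reality or periodicity conditions.

Section 2 recalls the spectral data. In section 3 we prove Theorem 1 by attaching small handles to a sphere, as in \cite{Fay}. The rank computation there adapts Terracini's lemma and Hirschowitz's Horace method \cite{Hi}. In section 4 we prove Theorem 2 by smoothing reducible curves. The idea of encoding linear relations by rational components was used for KP solitons by Abenda and Grinevich \cite{AG}. Section 5 combines this smoothing with a local version of Nizhnik's inverse scattering equations \cite{Ni} to prove Theorem 3.

\section{Spectral data}

Let $\Gamma$ be a compact Riemann surface of genus $g$. Fix points $p\ne q$ with local parameters $k_1^{-1},k_2^{-1}$, and a non-special effective divisor $\gamma$ of degree $g$. We write $x=z$, $y=\bar z$ and treat $x,y$ as independent complex variables. The Baker--Akhiezer function \cite{DKN} is meromorphic outside $p,q$, has poles bounded by $\gamma$, and has the expansions
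$$
\psi=e^{xk_1}(1+\xi k_1^{-1}+\ldots),\qquad \psi=e^{yk_2}(c+O(k_2^{-1}))
$$
at $p$ and $q$. It satisfies $H\psi=0$ with $A=-\partial_x\log c$ and $u=-\partial_y\xi$. We call such an $H$ \emph{finite-gap of genus $g$}.

Fix $N,M\ge2$ and put $\Pi=\{0,\ldots,N\}\times\{0,\ldots,M\}$. An \emph{operator on $\Pi$} is an operator \eqref{L} with non-zero coefficients, defined for $0\le n<N$, $0\le m<M$. \emph{Spectral data on $\Pi$} are
$$S=\{\Gamma,p,q,\gamma,P_1,\ldots,P_N,Q_1,\ldots,Q_M\},$$
where the marked points are distinct and in general position in the following sense. The divisors
$$D(n,m)=\gamma+np+mq-P_1-\ldots-P_n-Q_1-\ldots-Q_m$$
must satisfy
\begin{equation}\label{gp}
h^0(D(n,m)-p)=h^0(D(n,m)-q)=0,\qquad (n,m)\in\Pi.
\end{equation}
Then, as in \cite[Theorem 1]{LM}, there is a unique function $\psi(n,m)\in H^0(D(n,m))$ of the form $k_1^n+O(k_1^{n-1})$ at $p$. It satisfies a unique equation $L\psi=0$ of the form \eqref{L}. Indeed, $a_{n,m}$ and $b_{n,m}$ cancel the extra poles at $p$ and $q$, and what remains is a multiple of $\psi(n,m)$.

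Such data always extend to the data of \cite{LM} on all of $\mathbb Z^2$. For $(n,m)\notin\Pi$, condition \eqref{gp} is Zariski open in the additional points $P_i,Q_j$. It holds when these points equal $p$ and $q$ respectively. By Baire's theorem, all the conditions hold together for some choice of distinct points.

Operators are \emph{gauge equivalent} if they differ by left and right multiplication by nowhere vanishing functions. The quantities
$$
X_{n,m}=\frac{v_{n,m}}{a_{n-1,m}b_{n,m}}\quad(n\ge1),\qquad
Y_{n,m}=\frac{v_{n,m}}{a_{n,m}b_{n,m-1}}\quad(m\ge1)
$$
are the face weights of the planar bipartite graph that joins each equation to its four sites. Hence they identify the set of gauge classes with the torus $(\mathbb C^*)^{2NM-N-M}$ (cf.\ \cite{KOS}).

\begin{lemma}
Let $L$ be constructed from $S$. Then $X_{n,m}$ equals the cross-ratio
\begin{equation}\label{cr}
\frac{(\chi(p)-\chi(q))(\chi(P_{n+1})-\chi(Q_{m+1}))}{(\chi(p)-\chi(Q_{m+1}))(\chi(P_{n+1})-\chi(q))},
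\end{equation}
where $\chi$ is the ratio of any two independent elements of $H^0(D(n,m)+q)$. The same holds for $Y_{n,m}$ with $H^0(D(n,m)+p)$.
\end{lemma}

{\bf Proof.} We have $D(n,m)-P_{n+1}=D(n+1,m)-p$, and similarly for $Q_{m+1}$. So by \eqref{gp}, the section $\psi(n,m)$ of $\mathcal O(D(n,m))$ does not vanish at $p,q,P_{n+1},Q_{m+1}$. At each of these points, exactly two of the four functions in \eqref{L} have the lowest order. For
$$\chi_1(n,m)=\frac{\psi(n+1,m)}{\psi(n,m)},\qquad \chi_2(n,m)=\frac{\psi(n,m+1)}{\psi(n,m)}$$
this gives the finite non-zero values
\begin{gather*}
\chi_2(n+1,m,p)=-a_{n,m},\qquad \chi_2(n,m,P_{n+1})=-v_{n,m}/b_{n,m},\\
\chi_1(n,m+1,q)=-b_{n,m},\qquad \chi_1(n,m,Q_{m+1})=-v_{n,m}/a_{n,m}.
\end{gather*}
In particular $a_{n,m}=-1$ and $b_{n,m}v_{n,m}\ne0$. Moreover, $\chi_2(n,m)$ takes the values $\infty,0$ at $q,Q_{m+1}$, and $\chi_1(n,m)$ takes them at $p,P_{n+1}$. This proves the claim for $\chi_2$ and $\chi_1$. Both spaces in the lemma are two-dimensional, and a change of basis preserves \eqref{cr}. Lemma 1 is proved.

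\section{The least genus of a general discrete operator}

\begin{theorem}
The gauge classes of operators on $\Pi$ given by spectral data of genus $g$ form an irreducible constructible set of dimension
$$\min(4g+N+M-1,\ 2NM-N-M).$$
In particular:
\begin{enumerate}
\item[(1)] If $2g\ge(N-1)(M-1)$, this set contains a Zariski open dense set of all gauge classes.
\item[(2)] If $2g<(N-1)(M-1)$, it lies in a proper subvariety. General spectral data are then determined by the gauge class of $L$ up to finitely many choices.
\end{enumerate}
\end{theorem}

{\bf Proof.} Pass to a finite cover of the moduli space that carries a universal curve. The data $S$ are then parameterized by an irreducible variety of dimension $(3g-3)+(N+M+2)+g$, on which $X_{n,m},Y_{n,m}$ are regular functions. This gives irreducibility, constructibility and the upper bound. Statements (1) and (2) follow from the dimension formula. It remains to find a family of data on which the map
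$$\Phi=(\log X_{n,m},\ \log Y_{n,m})$$
has the required rank.

\medskip
{\it Step 1. A sphere with small handles.} On the sphere with coordinate $k$, take distinct finite points $p,q,P_n,Q_m$ and $\lambda_j,\mu_j$, $1\le j\le g$. Choose $\rho$ so that the closed discs of radius $\rho$ about $\lambda_j,\mu_j$ are disjoint and contain no marked point. For small $\alpha_j,\beta_j\ne0$, remove the concentric closed discs of radius $|\alpha_j\beta_j|/\rho$. Glue the remaining annuli by
$$(k-\lambda_j)(k'-\mu_j)=\alpha_j\beta_j.$$
We get a surface $\Gamma$ of genus $g$. Let $\mathcal L$ be the line bundle whose sections are functions satisfying $(k-\lambda_j)f(k)=\alpha_jf(k')$. If $l_i,l_i'$ are the Laurent coefficients of $f$ in the annuli about $\lambda_j,\mu_j$, this condition reads
$$
l_{-1-i}=\alpha_j(\alpha_j\beta_j)^i\,l_i',\qquad l'_{-1-i}=\beta_j(\alpha_j\beta_j)^i\,l_i,\qquad i\ge0.
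$$

Let $f$ have poles only at marked points. Subtracting the negative parts of its $2g$ Laurent series leaves a rational function $f_0$ with the same poles. By Cauchy's formula, the gluing conditions are equivalent to $f=f_0+\mathcal Bf$, where
\begin{multline*}
\mathcal Bf(k)=\sum_j\frac{\alpha_j}{2\pi i}\oint_{|k'-\mu_j|=\rho}\frac{f(k')\,dk'}{(k-\lambda_j)(k'-\mu_j)-\alpha_j\beta_j}\\
+\sum_j\frac{\beta_j}{2\pi i}\oint_{|k'-\lambda_j|=\rho}\frac{f(k')\,dk'}{(k-\mu_j)(k'-\lambda_j)-\alpha_j\beta_j}.
\end{multline*}
On continuous functions on the $2g$ circles, $\mathcal B$ has norm $O(|\alpha|+|\beta|)$. So each $f_0$ determines a unique $f$. It is holomorphic in all parameters, also where some $\alpha_j,\beta_j$ vanish, and
\begin{equation}\label{first}
f=f_0+\sum_j\left(\frac{\alpha_jf_0(\mu_j)}{k-\lambda_j}+\frac{\beta_jf_0(\lambda_j)}{k-\mu_j}\right)+O_2.
\end{equation}
Here $O_2$ denotes terms of order at least two in $(\alpha,\beta)$.

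Thus $h^0(\mathcal L(D))=\deg D+1$ for effective divisors $D$ supported at the marked points. By the Riemann--Roch theorem, $\deg\mathcal L=g$. The same dimension formula holds near $\alpha=\beta=0$, with a holomorphic basis, for any fixed $D$ of degree at least $-1$ supported there. This is because the vanishing conditions are independent on the sphere. Let $\gamma$ be the zero divisor of the section with $f_0=1$. Then \eqref{gp} holds, and by Lemma 1 the map $\Phi$ extends holomorphically to $\alpha=\beta=0$.

\medskip
{\it Step 2. The first variation.} At $\alpha=\beta=0$, the space in Lemma 1 has the basis $R,\ kR$, where
$$
R(k)=\frac1{k-o}\prod_{i=1}^n\frac{k-P_i}{k-p}\prod_{i=1}^m\frac{k-Q_i}{k-q},
$$
with $o=q$ for $X_{n,m}$ and $o=p$ for $Y_{n,m}$. So $\chi=k$, and both $(n,m)$-components of $\Phi_0=\Phi|_{\alpha=\beta=0}$ equal
\begin{equation}\label{phi0}
\log\frac{(p-q)(P_{n+1}-Q_{m+1})}{(p-Q_{m+1})(P_{n+1}-q)}.
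\end{equation}

Differentiate in $\alpha_j$ at the origin, and drop the index $j$. By \eqref{first}, a family of sections with initial value $f$ has derivative
$$\frac{f(\mu)}{R(\lambda)}\,\frac{R(k)}{k-\lambda}$$
modulo $R$ and $kR$. After a change of basis, therefore,
$$
\partial_\alpha\chi=\frac{R(\mu)}{R(\lambda)}\,\frac{\mu-k}{k-\lambda},\qquad
\partial_\alpha\log(\chi(k)-\chi(k'))=\frac{R(\mu)}{R(\lambda)}\,\frac{\lambda-\mu}{(k-\lambda)(k'-\lambda)}.
$$
Substitution in \eqref{cr} gives
$$\Phi=\Phi_0+\sum_j\bigl(\alpha_jV(\lambda_j,\mu_j)+\beta_jV(\mu_j,\lambda_j)\bigr)+O_2,$$
where the vector $V(\lambda,\mu)$ has components
\begin{equation}\label{V}
(\lambda-\mu)\frac{R(\mu)}{R(\lambda)}\left(\frac1{p-\lambda}-\frac1{P_{n+1}-\lambda}\right)\left(\frac1{q-\lambda}-\frac1{Q_{m+1}-\lambda}\right).
\end{equation}

Take the Jacobian matrix of $\Phi$ in the variables $P_n,Q_m,\alpha_j,\beta_j,\lambda_j,\mu_j$ at $\alpha_j=\tau$, $\beta_j=c_j\tau$, where $c_j\ne0$. Divide the columns of $\lambda_j,\mu_j$ by $\tau$ and let $\tau\to0$. The limit $J$ has the columns
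\begin{gather*}
\partial_{P_n}\Phi_0,\quad \partial_{Q_m}\Phi_0,\quad V(\lambda_j,\mu_j),\quad V(\mu_j,\lambda_j),\\
\partial_{\lambda_j}\bigl(V(\lambda_j,\mu_j)+c_jV(\mu_j,\lambda_j)\bigr),\quad
\partial_{\mu_j}\bigl(V(\lambda_j,\mu_j)+c_jV(\mu_j,\lambda_j)\bigr).
\end{gather*}
For small $\tau\ne0$, the rank of $\Phi$ is at least the rank of $J$. The entries of $J$ remain regular when all $P_n=P$ and all $Q_m=Q$, with $p,q,P,Q$ distinct. By semicontinuity, it suffices to compute the rank of $J$ there.

\medskip
{\it Step 3. An interpolation problem.} Introduce the cross-ratios
$$
\zeta=\frac{(\mu-P)(\lambda-p)}{(\mu-p)(\lambda-P)},\quad
\eta=\frac{(\mu-Q)(\lambda-q)}{(\mu-q)(\lambda-Q)},\quad
t=\frac{(\lambda-q)(\mu-p)}{(\mu-q)(\lambda-p)}.
$$
Up to a common factor, the components \eqref{V} are now $t\zeta^n\eta^m$ for $X_{n,m}$ and $\zeta^n\eta^m$ for $Y_{n,m}$. Up to this factor, a covector applied to $V$ gives a function
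$$F=tF_1(\zeta,\eta)+F_2(\zeta,\eta).$$
Here $F_1,F_2$ are polynomials of degree less than $N$ in $\zeta$ and less than $M$ in $\eta$, with
\begin{equation}\label{U1}
F_1(0,\eta)=F_2(\zeta,0)=0.
\end{equation}
The derivatives of \eqref{phi0} in $P_{n+1}$ and $Q_{m+1}$ are now non-zero and independent of $n,m$. So the covector annihilates all $\partial_{P_n}\Phi_0$ and $\partial_{Q_m}\Phi_0$ exactly when
\begin{equation}\label{U2}
(F_1+F_2)(\zeta,1)=(F_1+F_2)(1,\eta)=0.
\end{equation}

Let $U_{N,M}$ be the space of functions $F$ satisfying \eqref{U1} and \eqref{U2}, and put $\nu=(N-1)(M-1)$. We check in Step 4 that $F$ determines $F_1,F_2$. The sum $F_1+F_2$ is any multiple of $(\zeta-1)(\eta-1)$ of the allowed degrees without constant term, which gives $\nu-1$ parameters. Pairs with zero sum give $\nu$ more. Hence $\dim U_{N,M}=2\nu-1$.

Put $\sigma(\lambda,\mu)=(\mu,\lambda)$. Let $U$ be a finite-dimensional space of rational functions of $(\lambda,\mu)$. Denote by $e_g(U)$ the least dimension of the subspace defined by
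\begin{equation}\label{cond}
F(w_j)=F(\sigma w_j)=0,\qquad d(F+c_jF\circ\sigma)(w_j)=0,\qquad 1\le j\le g.
\end{equation}
The minimum is over $c_j\ne0$ and over points $w_j$ such that all of $U$ is regular at $w_j$ and $\sigma w_j$. It is attained for general $w_j,c_j$. Multiplying $U$ by a non-zero rational function only rescales the $c_j$, so it preserves $e_g$. Consequently, for general parameters,
$$\operatorname{rank}J=2NM-N-M-e_g(U_{N,M}).$$
The theorem thus follows from
\begin{equation}\label{goal}
e_g(U_{N,M})=\max(0,\ 2\nu-1-4g).
\end{equation}
The inequality $\ge$ is clear, since each $j$ gives four conditions. The other inequality rests on the next lemma.

\begin{lemma}
Let $r,s$ be birational coordinates in which $\sigma(r,s)=(-r,-s)$. Suppose that each $G\in U$ is a polynomial in $r$ with coefficients regular at $s=0$, and that
$$G=G_0(r)+sG_1(r)+O(s^2),\qquad \deg G_0,\ \deg G_1<2l.$$
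Let $U'\subset U$ be given by $G_0=G_1=0$. Then $e_{i+l}(U)\le e_i(U')$ for all $i\ge0$.
\end{lemma}

{\bf Proof.} Let $E_l$ be the space of all $G_0+sG_1$ with $\deg G_0,\deg G_1<2l$. Assume first that $e_l(E_l)=0$, and fix points $(r_j,s_j)$ and constants $c_j$ that realize this.

Conditions \eqref{cond} at $i$ general points cut out a subspace $W\subset U$ with $\dim(W\cap U')=e_i(U')$. Let $W'$ be a complement to $W\cap U'$ in $W$. Impose in addition \eqref{cond} at the $l$ points $(r_j,\tau s_j)$, with the constants $c_j$. Suppose that some $G\in W'$ of norm one satisfies these conditions. Then
$$G(r,\tau s)=G_0+\tau sG_1+O(\tau^2)$$
satisfies them at the fixed points $(r_j,s_j)$. The remainder estimate is uniform in $G$ and also holds for first derivatives. The conditions are injective on $E_l$, so
$$\|G_0\|+|\tau|\,\|G_1\|=O(\tau^2).$$
This is impossible for small $\tau\ne0$, because $G\mapsto(G_0,G_1)$ is injective on $W'$. Thus the solution space meets $W'$ trivially, and its dimension is at most $e_i(U')$.

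It remains to prove $e_l(E_l)=0$. For $l=1$, take $G=g_0+g_1r+g_2s+g_3rs$, $w=(1,1)$ and $c\ne\pm1$. The conditions are
$$g_0+g_3=g_1+g_2=0,\qquad (1+c)g_3+(1-c)g_1=(1+c)g_3+(1-c)g_2=0,$$
and they force $G=0$. So the lemma holds for $l=1$. Apply this case to $E_l$, with $r$ and $s$ interchanged:
$$e_l(E_l)\le e_{l-1}(r^2E_{l-1})=e_{l-1}(E_{l-1}).$$
Induction gives $e_l(E_l)=0$. Lemma 2 is proved.

\medskip
{\it Step 4. Induction on the rectangle.} The functions $\zeta,\eta,t$ are M\"obius invariant, so we may put $P=0$, $p=\infty$. Set $\lambda=r(s+1)$ and $\mu=r(s-1)$. Then $\sigma(r,s)=(-r,-s)$, and
$$\zeta=\frac{s-1}{s+1},\qquad t=\frac{\lambda-q}{\mu-q},\qquad \eta=t\,\frac{\mu-Q}{\lambda-Q}.$$
For $F\in U_{N,M}$, the product $(\lambda-Q)^{M-1}(\mu-q)^MF$ is a polynomial in $r$ of degree at most $2M-1$. It is divisible by $\lambda-q$, because $F_2(\zeta,0)=0$. It is divisible by $r$ by \eqref{U2}, because $t=\eta=1$ at $r=0$. Hence the functions
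$$G=\frac{(\lambda-Q)^{M-1}(\mu-q)^M}{r(\lambda-q)}\,F$$
satisfy the assumptions of Lemma 2 with $l=M-1$.

On the line $s=0$ we have
$$\zeta=-1,\qquad t=\frac{q-r}{q+r},\qquad \eta=\frac{(q-r)(Q+r)}{(q+r)(Q-r)}.$$
Here $t$ has degree one and $\eta$ has degree two, so $t$ is not a rational function of $\eta$. Therefore $F$ vanishes on this line only if $\zeta+1$ divides both $F_1$ and $F_2$. Repeating the argument shows that $F=0$ implies $F_1=F_2=0$. It also shows that $G=O(s^2)$ exactly when $F\in(\zeta+1)^2U_{N-2,M}$. For $N\ge3$, Lemma 2 now gives
\begin{equation}\label{red}
e_{i+M-1}(U_{N,M})\le e_i(U_{N-2,M}).
\end{equation}
Interchanging $(p,P)$ with $(q,Q)$ interchanges $\zeta$ with $\eta$ and inverts $t$. So the symmetric inequality holds as well.

Suppose that $\nu$ is even, say $N$ is odd. Since $U_{1,M}=0$, inequality \eqref{red} gives $e_{\nu/2}(U_{N,M})=0$. The $2\nu$ conditions then have rank $2\nu-1$, so there is exactly one relation among them. Dropping a point that occurs in this relation leaves independent conditions. This proves \eqref{goal} for all $g$.

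Suppose that $\nu$ is odd, so that $N$ and $M$ are even. Reducing first $N$ and then $M$ to $2$ gives
$$e_{(\nu-1)/2}(U_{N,M})\le\dim U_{2,2}=1.$$
So these $2\nu-2$ conditions are independent, and one more point removes the last function. Again \eqref{goal} holds for all $g$. Theorem 1 is proved.

\medskip
\textbf{Example.} For $N=M=2$, the operators of genus zero are dense in the hypersurface $X_{1,1}=Y_{1,1}$, by \eqref{phi0}. Elliptic curves give a general operator only on the rectangles $2\times2$, $2\times3$ and $3\times2$. For $N=M=3$, the genera $0,1,2$ give sets of dimensions $5,9,12$ in the $12$-dimensional torus.

\section{Spectral data of an arbitrary discrete operator}

We need two constructions with nodal curves.

{\it Attaching a sphere.} Take a curve with a line bundle, trivialized near distinct smooth points $x_0,\ldots,x_s$. Attach a sphere at these points, and extend the bundle by $\mathcal O(s)$ with non-zero gluing constants. By Lagrange interpolation, each section $f$ extends uniquely. Its value at a further point of the new sphere is $\sum c_lf(x_l)$. The gluing constants allow any $c_l\ne0$. If we use $\mathcal O(s-1)$ instead, then $f$ extends exactly when $\sum c_lf(x_l)=0$, and the extension is unique. Again the $c_l\ne0$ are arbitrary.

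{\it Smoothing.} Let $\Gamma_0$ be a connected nodal curve of arithmetic genus $g$ with a line bundle. Replace each node $ww'=0$ by $ww'=\tau$, and use the gluing constant as the transition function. For small $\tau\ne0$ this gives a smooth curve $\Gamma_\tau$ of genus $g$ with a bundle of the same degree. Nothing changes away from the nodes. The bundle may depend holomorphically on other parameters. The family is proper and flat, so Grauert's theorems apply \cite[Ch.~I, \S8]{BHPV}: the condition $H^1=0$ is open in the parameters, and where it holds the spaces $H^0$ form a holomorphic vector bundle.

Every operator on $\Pi$ is gauge equivalent to one with $a_{n,m}=-1$. As we saw in Lemma 1, spectral data always give this normalization.

\begin{theorem}
Let $L$ be any operator on $\Pi$ with $a_{n,m}=-1$, and let $g\ge(N+M)^2$. Then $L$ is exactly the operator given by some spectral data on a smooth curve of genus $g$.
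\end{theorem}

{\bf Proof.} Put $\kappa=N+M$. Start with a sphere $C$ with the trivial bundle, $p=\infty$, $q=0$ and $k_1=k$. The functions
$$f^0(n,0)=(1+k)^n,\qquad f^0(0,m)=(1+k^{-1})^m$$
form a basis of the space $E$ spanned by $k^{-M},\ldots,k^N$. Extend $f^0$ to $\Pi$ by the equation $Lf^0=0$. A solution is determined by its values on the two axes. So each numerical solution has the form $\ell(f^0(n,m))$ for a linear functional $\ell$ on $E$.

For $1\le i\le N$, there is a solution $\varphi_i$ that vanishes for $n\ge i$ and has no zeros on the column $n=i-1$. To construct it, put $\varphi_i(n,0)=1$ for $n<i$ and solve column by column from right to left, using $bv\ne0$. In the same way, choose solutions $\varphi_{N+j}$, $1\le j\le M$, that vanish for $m\ge j$ and have no zeros on the row $m=j-1$. Let $\ell_1,\ldots,\ell_\kappa$ be the corresponding functionals.

Choose integers $s_i\ge\kappa$ with sum $g$. We can write
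$$\ell_i(f)=\sum_{l=0}^{s_i}c^0_{il}f(x_{il})$$
with distinct $x_{il}\in\mathbb C^*$ and all $c^0_{il}\ne0$. Indeed, evaluations at any $\kappa+1$ distinct points of $\mathbb C^*$ form a basis of $E^*$. The coefficients of $\ell_i$ in this basis are non-zero multiples of
$$\ell_i\Bigl(k^{-M}\prod_{l'\ne l}(k-x_{il'})\Bigr).$$
These are non-zero for general points, because such products span $E$. Further points can be added with small coefficients.

For each $i$, attach a sphere with the bundle $\mathcal O(s_i)$ at the points $x_{il}$, and mark a further point $O_i$ on it. Let the coefficients $c=(c_{il})$ vary near $c^0$. The resulting curve has arithmetic genus $g$, and the bundle $\mathcal L$ has degree $g$. Restriction to $C$ identifies the sections of $\mathcal L(np+mq)$ with those of $\mathcal O_C(np+mq)$. Hence $H^1(\mathcal L(np+mq))=0$ for $n,m\ge0$.

Now smooth the curve. There are sections $f(n,0)$ of $\mathcal L(np)$ and $f(0,m)$ of $\mathcal L(mq)$ that are holomorphic in $(\tau,c)$ and equal $f^0$ on $C$ whenever $\tau=0$. Normalize their leading coefficients at $p$ to be $1$. Extend $f$ to $\Pi$ by $Lf=0$. By induction, $f(n,m)$ is a section of $\mathcal L(np+mq)$. It has the form $k^n+O(k^{n-1})$ at $p$, because $a=-1$. Its coefficient of $k^{-m}$ at $q$ is non-zero, because this holds on the axes and $b\ne0$.

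Consider the equations
\begin{equation}\label{ift}
f(n,m)(O_i)=\varphi_i(n,m),\qquad 1\le i\le\kappa,
\end{equation}
for $(n,m)$ on the axes. At $\tau=0$, the left side is $\sum_lc_{il}f^0(n,m)(x_{il})$. This is a surjective linear function of $c$, and $c^0$ is a solution. By the implicit function theorem, \eqref{ift} has a solution for each small $\tau\ne0$. Both sides are annihilated by $L$, so \eqref{ift} then holds on all of $\Pi$.

On this smooth curve put $P_i=O_i$ and $Q_j=O_{N+j}$. Let $\gamma$ be the zero divisor of $f(0,0)$. Then $\psi(n,m)=f(n,m)/f(0,0)$ lies in $H^0(D(n,m))$, has the required form at $p$, and satisfies $L\psi=0$.

It remains to check \eqref{gp}. The sections $f(i,0)$, $i\le n$, and $f(0,j)$, $j\le m$, span $H^0(\mathcal L(np+mq))$. Since $v\ne0$, the equation can be solved backwards. So this space is also spanned by $f(i,m)$, $i\le n$, and $f(n,j)$, $j<m$. Suppose that a combination of the latter vanishes at $P_1,\ldots,P_n,Q_1,\ldots,Q_m$. Evaluating at these points in turn, and using \eqref{ift}, shows that it is a multiple of $f(n,m)$. The leading coefficients of $f(n,m)$ at $p$ and $q$ are non-zero, so \eqref{gp} holds. Theorem 2 is proved.

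\medskip
Thus the least genus that serves all operators on $\Pi$ lies between $(N-1)(M-1)/2$ and $(N+M)^2$. We do not determine it exactly.

\section{Arbitrary Schr\"odinger operators as limits}

Let $T_1,T_2$ be the shifts of $x,y$ by $\varepsilon,\delta$. Put $\nabla_1=(T_1-1)/\varepsilon$ and $\nabla_2=(T_2-1)/\delta$. The difference operators of \cite{LM,LMM} can be written as
$$L_{\varepsilon,\delta}=\nabla_1\nabla_2+A_{\varepsilon,\delta}\nabla_2+u_{\varepsilon,\delta}.$$
We call such an operator on a polydisc \emph{integrable} if it annihilates a function that equals $\varepsilon^n\psi(n,m)$ at the lattice points $(n\varepsilon,m\delta)$. Here $\psi$ is constructed from spectral data as in section 2. As in the limits taken in \cite{LM,LMM}, the points $P_n$ may coincide with each other, and so may the points $Q_m$.

\begin{theorem}
Let $H$ be an operator \eqref{H} with arbitrary smooth complex coefficients on the plane.
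\begin{enumerate}
\item[(1)] There is a sequence of finite-gap operators with smooth spectral curves whose coefficients converge to $A,u$, with all derivatives, uniformly on compact sets.
\item[(2)] Suppose that $A,u$ are entire in $(x,y)$, and let $R,B>0$. For all large $n$ there is a finite-gap operator of genus $4n^2-1$ whose coefficients differ from $A,u$ by at most $e^{-Bn}$ for $|x|,|y|\le R$.
\item[(3)] There is a sequence of integrable operators $L_{\varepsilon,\delta}$, with $\varepsilon,\delta\to0$, whose coefficients $A_{\varepsilon,\delta},u_{\varepsilon,\delta}$ converge to $A,u$ as in (1).
\end{enumerate}
\end{theorem}

{\bf Proof.} Polynomials in $z,\bar z$ are dense in $C^\infty(\mathbb R^2)$. So (1) follows from (2), Cauchy's estimates and a diagonal argument. We prove (2) in Steps 1--3 and (3) in Step 4.

\medskip
{\it Step 1. Integral equations.} Put $c=\exp(-\int_0^xA\,dx)$ and $d=-u/c$. Consider the system
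\begin{equation}\label{dirac}
\partial_y\Psi_1=c\,\Psi_2,\qquad \partial_x\Psi_2=d\,\Psi_1.
\end{equation}
It implies $H\Psi_1=0$, since $A=-\partial_x\log c$ and $u=-cd$. Prescribe $\Psi_1$ on a line $y=\mathrm{const}$ and $\Psi_2$ on a line $x=\mathrm{const}$. For entire data, successive approximations give a unique entire solution, holomorphic in parameters.

Let $K^+(x,y,s)$ and $K^-(x,y,t)$ be the vector solutions of \eqref{dirac} with
\begin{gather*}
K_1^+(x,0,s)=0,\qquad K_2^+(s,y,s)=d(s,y),\\
K_1^-(x,t,t)=c(x,t),\qquad K_2^-(0,y,t)=0.
\end{gather*}
Define the entire functions
$$\Omega^+(s,t)=-K_2^+(0,t,s),\qquad \Omega^-(t,s)=-K_1^-(s,0,t).$$
Let $\mathbf e_1,\mathbf e_2$ be the standard basis of $\mathbb C^2$. For entire $f,h$ and any $x_0,y_0$, differentiation shows that
\begin{equation}\label{rep}
\Psi=f(x)\mathbf e_1+h(y)\mathbf e_2+\int_{x_0}^xK^+(x,y,s)f(s)\,ds+\int_{y_0}^yK^-(x,y,t)h(t)\,dt
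\end{equation}
solves \eqref{dirac}. Its data on the axes are
\begin{equation}\label{axes}
\begin{aligned}
\Psi_1(x,0)&=f(x)+\int_0^{y_0}\Omega^-(t,x)h(t)\,dt,\\
\Psi_2(0,y)&=h(y)+\int_0^{x_0}\Omega^+(s,y)f(s)\,ds.
\end{aligned}
\end{equation}
For $x_0=y_0=0$, formula \eqref{rep} thus recovers any solution from its data on the axes. Applied to $K^\pm$ themselves, it gives
\begin{equation}\label{M}
\begin{aligned}
K^+(x,y,s)+\Omega^+(s,y)\mathbf e_2+\int_0^y\Omega^+(s,t)K^-(x,y,t)\,dt&=0,\\
K^-(x,y,t)+\Omega^-(t,x)\mathbf e_1+\int_0^x\Omega^-(t,s)K^+(x,y,s)\,ds&=0.
\end{aligned}
\end{equation}

For fixed $(x,y)=(x_0,y_0)\in\mathbb C^2$, this is a Fredholm system on the segments $[0,x_0]$ and $[0,y_0]$. We claim that it is uniquely solvable. Let $(f,h)$ solve the transposed homogeneous system. That system extends $f,h$ to entire functions for which both expressions \eqref{axes} vanish. So the solution \eqref{rep} is zero. Its first component at $y=y_0$ gives the Volterra equation
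$$f(x)+\int_{x_0}^xK_1^+(x,y_0,s)f(s)\,ds=0.$$
Hence $f=0$, and likewise $h=0$. The claim follows from the Fredholm alternative.

Rescale both segments to $[0,1]$. The operator of \eqref{M} then acts on a fixed space of continuous functions and is holomorphic in $(x,y)$. So its inverse is bounded on the polydisc $\Delta=\{|x|,|y|\le R+1\}$. If we change $\Omega^\pm$ by at most a small $\theta$ on $\Delta$, the system stays uniquely solvable. The functions
\begin{equation}\label{cd}
c=K_1^-(x,y,y),\qquad d=K_2^+(x,y,x)
\end{equation}
then change by $O(\theta)$ on $\Delta$.

\medskip
{\it Step 2. Exponential kernels.} Take the Taylor polynomials of $\Omega^\pm$ of degree less than $n$ in each variable. Their error on $\Delta$ is $O(e^{-(B+1)n})$. A polynomial in $t$ of degree less than $n$ is a limit of combinations of $n$ exponentials $e^{\lambda_jt}$, as one sees from divided differences with $\lambda_j\to0$. So, with an error of the same order, we may replace the kernels by
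$$\Omega^\pm(s,t)=\sum_{i,j=1}^n\omega^\pm_{ij}e^{-\mu_is+\lambda_jt},$$
where the $2n$ numbers $\lambda_j,\mu_i$ are distinct.

The solution of \eqref{M} now has the form $K^\pm(x,y,s)=\sum_i\rho_i^\pm(x,y)e^{-\mu_is}$. On two spheres $C^+$ and $C^-$ define
$$
\varphi^+=e^{xk}\Bigl(\mathbf e_1+\sum_i\frac{\rho_i^+e^{-\mu_ix}}{k-\mu_i}\Bigr),\qquad
\varphi^-=e^{yk}\Bigl(\mathbf e_2+\sum_i\frac{\rho_i^-e^{-\mu_iy}}{k-\mu_i}\Bigr).
$$
Then $\rho_i^\pm=\operatorname{Res}_{\mu_i}\varphi^\pm$. Evaluating the integrals turns \eqref{M} into
\begin{equation}\label{lin}
\operatorname{Res}_{\mu_i}\varphi^\pm+\sum_j\omega_{ij}^\pm\Bigl(\varphi^\mp(\lambda_j)-\sum_l\frac{\operatorname{Res}_{\mu_l}\varphi^\mp}{\lambda_j-\mu_l}\Bigr)=0.
\end{equation}
For each component, this is a square linear system for the $\rho_i^\pm$. By Step 1 it is non-degenerate on $\Delta$. The functions \eqref{cd} are the coefficients of $k^{-1}$ at infinity in $e^{-yk}\varphi_1^-$ and $e^{-xk}\varphi_2^+$.

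\medskip
{\it Step 3. The spectral curve.} Let $p\in C^+$ and $q\in C^-$ be the points at infinity. Give each sphere the bundle $\mathcal O(\mu_1+\ldots+\mu_n)$, trivialized over $\mathbb C$ by multiplication by $\prod(k-\mu_i)$. Each of the $2n$ conditions \eqref{lin} relates the values of a section at $2n+1$ points, which lie on both spheres. Its coefficients do not depend on $x,y$. Perturb the points so that all of them are distinct, and the coefficients so that none is zero. By non-degeneracy, the solution on $\Delta$ changes arbitrarily little.

Impose each condition by attaching a sphere with the bundle $\mathcal O(2n-1)$, as in section 4. We get a connected curve with $2n+2$ components and $2n(2n+1)$ nodes. Its arithmetic genus is $g=4n^2-1$, and its bundle $\mathcal L$ has degree $4n^2=g+1$.

Let $\mathcal L_{x,y}$ be $\mathcal L$ twisted by the transition functions $e^{xk}$ around $p$ and $e^{yk}$ around $q$. Non-degeneracy means that
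\begin{equation}\label{van}
H^0(\mathcal L_{x,y}(-p-q))=0,\qquad (x,y)\in\Delta.
\end{equation}
This bundle has degree $g-1$, so its $H^1$ vanishes too. By compactness of $\Delta$, \eqref{van} persists on the smooth curves $\Gamma_\tau$ for small $\tau$. Hence there are unique sections $\varphi_1,\varphi_2$ of $\mathcal L_{x,y}$, holomorphic in $(x,y,\tau)$, of the form
$$
\begin{array}{lll}
\varphi_1=e^{xk}(1+O(k^{-1})),&\varphi_2=e^{xk}(d_\tau k^{-1}+\ldots)&\text{at }p,\\[2pt]
\varphi_1=e^{yk}(c_\tau k^{-1}+\ldots),&\varphi_2=e^{yk}(1+O(k^{-1}))&\text{at }q.
\end{array}
$$
Take $\tau\ne0$ so small that $c_\tau,d_\tau$ are within $O(e^{-(B+1)n})$ of the original $c,d$. For large $n$, $c_\tau$ then has no zeros in $\Delta$.

Both $\partial_y\varphi_1-c_\tau\varphi_2$ and $\partial_x\varphi_2-d_\tau\varphi_1$ lie in the space \eqref{van}, so they vanish. Thus $\varphi_1$ is annihilated by the operator \eqref{H} with coefficients
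\begin{equation}\label{new}
A_\tau=-\partial_x\log c_\tau,\qquad u_\tau=-c_\tau d_\tau.
\end{equation}
The section $\varphi_1(0,0)$ has zero divisor $q+\gamma$, where $\gamma$ has degree $g$ and avoids $p,q$. By \eqref{van}, $h^0(\gamma-p)=0$, so $\gamma$ is non-special. The quotient $\psi=\varphi_1(x,y)/\varphi_1(0,0)$ is the Baker--Akhiezer function of $\{\Gamma_\tau,p,q,\gamma\}$. So \eqref{new} defines a finite-gap operator of genus $4n^2-1$. Cauchy's estimates now give (2).

\medskip
{\it Step 4. Difference operators.} It remains to approximate this fixed finite-gap operator by integrable difference operators. This is the limit theorem of \cite{LMM}. We give a short proof in our normalization.

Fix small discs around $p$ and $q$ that avoid $\gamma$. On their boundaries, replace the transition functions $e^{xk}$ and $e^{yk}$ by
$$(1+\varepsilon k)^{x/\varepsilon},\qquad (1+\delta k)^{y/\delta}.$$
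These are holomorphic in $\varepsilon,\delta$ near zero, so \eqref{van} persists. Since $\mathcal L(-q)\cong\mathcal O(\gamma)$, we get a unique section $\psi_{\varepsilon,\delta}$ of the twisted bundle $\mathcal O(\gamma)$ that has the form
$$(1+\varepsilon k)^{x/\varepsilon}(1+\hat\xi k^{-1}+\ldots),\qquad (1+\delta k)^{y/\delta}(\hat c+O(k^{-1}))$$
on the two circles. The second factors are holomorphic in the discs. The section is holomorphic in $(x,y,\varepsilon,\delta)$ and equals $\psi$ at $\varepsilon=\delta=0$. Put
$$A_{\varepsilon,\delta}=-\frac{\nabla_1T_2\hat c}{T_2\hat c},\qquad u_{\varepsilon,\delta}=-T_1\nabla_2\hat\xi.$$
We use the identity
$$\nabla_1\bigl((1+\varepsilon k)^{x/\varepsilon}f\bigr)=(1+\varepsilon k)^{x/\varepsilon}(kT_1f+\nabla_1f)$$
and its analogue for $\nabla_2$. They show that $L_{\varepsilon,\delta}\psi_{\varepsilon,\delta}$ is a section of the same bundle that vanishes at $p$. By \eqref{van}, it is zero.

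At $(x,y)=(n\varepsilon,m\delta)$ the transition functions are rational in $k$. So $\varepsilon^{-n}\psi_{\varepsilon,\delta}$ is the meromorphic function $\psi(n,m)$ for which every $P_i$ is the point $k=-1/\varepsilon$ near $p$, and every $Q_j$ is the point $k=-1/\delta$ near $q$. Thus $L_{\varepsilon,\delta}$ is integrable. As $\varepsilon,\delta\to0$, its coefficients converge to \eqref{new}, with all derivatives, for $|x|,|y|\le R$. The diagonal argument used for (1) now gives (3). Theorem 3 is proved.

\begin{thebibliography}{99}

\bibitem{DKN} B.A. Dubrovin, I.M. Krichever, S.P. Novikov, The Schr\"odinger equation in a periodic field and Riemann surfaces, Dokl. Akad. Nauk SSSR 229 (1976), 15--18.

\bibitem{K1} I.M. Krichever, Two-dimensional periodic difference operators and algebraic geometry, Dokl. Akad. Nauk SSSR 285 (1985), 31--36.

\bibitem{LM} P.A. Leonchik, A.E. Mironov, Two-dimensional discrete operators and rational functions on algebraic curves, arXiv:2501.13539.

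\bibitem{LMM} P.A. Leonchik, G.S. Mauleshova, A.E. Mironov, Two-dimensional finite-gap Schr\"odinger operators as limits of two-dimensional integrable difference operators, arXiv:2511.03805.

\bibitem{BT} C. Boutillier, B. de Tili\`ere, Fock's dimer model on the Aztec diamond, arXiv:2405.20284.

\bibitem{Fo} V.V. Fock, Inverse spectral problem for GK integrable system, arXiv:1503.00289.

\bibitem{K2} I.M. Krichever, Spectral theory of two-dimensional periodic operators and its applications, Russian Math. Surveys 44:2 (1989), 145--225.

\bibitem{Fay} J.D. Fay, Theta Functions on Riemann Surfaces, Lecture Notes in Math. 352, Springer, 1973.

\bibitem{Hi} A. Hirschowitz, La m\'ethode d'Horace pour l'interpolation \`a plusieurs variables, Manuscripta Math. 50 (1985), 337--388.

\bibitem{AG} S. Abenda, P.G. Grinevich, Reducible M-curves for Le-networks in the totally-nonnegative Grassmannian and KP-II multiline solitons, arXiv:1805.05641.

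\bibitem{Ni} L.P. Nizhnik, Inverse Scattering Problems for Hyperbolic Equations, Naukova Dumka, Kiev, 1991 (in Russian).

\bibitem{KOS} R. Kenyon, A. Okounkov, S. Sheffield, Dimers and amoebae, Ann. of Math. 163 (2006), 1019--1056.

\bibitem{BHPV} W. Barth, K. Hulek, C. Peters, A. Van de Ven, Compact Complex Surfaces, 2nd ed., Springer, 2004.

\end{thebibliography}

\end{document}
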